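\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{th:main}}
\newtheorem*{introB}{Theorem~\ref{th:two}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\from}{\colon\thinspace}
\newcommand{\GP}[2]{\left( #1 \, . \, #2 \right)}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}

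\begin{document}

\title[Sharp bounds for simultaneously hyperbolic isometries]{Sharp bounds for simultaneously hyperbolic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ act on $n$ $\delta$--hyperbolic spaces, so that on each space some $f_j$ has translation length at least $\eps$. We construct a positive word that is hyperbolic on every space and uses each letter $O(n(1+\delta/\eps))$ times. This is optimal when $\delta\ge\eps$. For two elements $g,h$ we also find such a word of the form $g^ah^b$ with exponents $O(2^n+n\delta/\eps)$, answering a question of Fioravanti and Kerr. This order is optimal as well, and for trees the best bound on the exponents is exactly $2^n$.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic metric space is \emph{$\delta$--hyperbolic}, in the sense of Gromov~\cite{Gr}, when any four of its points are placed as in a tree up to an error controlled by $\delta$. An isometry $g$ of such a space is \emph{hyperbolic} if its \emph{translation length} $\tau(g)=\lim_k d(x,g^kx)/k$ is positive. Acting hyperbolically on a suitable space is often what certifies that a group element is, for instance, pseudo-Anosov or fully irreducible, and many groups come with several relevant actions at once.

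Suppose that $G$ acts on hyperbolic spaces $X_1,\dots,X_n$ and that each action has a hyperbolic element. Clay and Uyanik~\cite[Theorem~5.1]{CU} proved that a single element is hyperbolic for all of the actions, provided that in each action every non-hyperbolic element has a periodic orbit. Genevois~\cite[Proposition~6.68]{Ge} weakened this hypothesis to the absence of parabolic elements, and Balasubramanya and Fern\'os~\cite{BaF} treated actions of general type. Cui and Wan~\cite{CW} removed all extra hypotheses, and showed that such elements have positive density when $G$ is finitely generated. Kassel and Potrie~\cite{KP} have a related result for semigroups.

These results do not bound the length of the element uniformly over the actions. Fioravanti and Kerr~\cite[Theorem~A.1]{FK} obtained such a bound for two elements acting on trees. They asked whether there is one for $\delta$--hyperbolic spaces, depending only on $n$, $\delta$ and a lower bound for the nonzero translation lengths~\cite[Question~A.3]{FK}.

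We give a uniform bound for any number of elements, and it is linear in $n$. For actions $\rho_i\from G\to\Isom(X_i)$ we write $\tau_i(f)=\tau(\rho_i(f))$. A word is \emph{positive} if it uses no inverses.

\begin{introA}
There is an absolute constant $C$ with the following property. Suppose that $f_1,\dots,f_r\in G$, and that for $i=1,\dots,n$ the group $G$ acts on a $\delta_i$--hyperbolic space $X_i$ with $t_i=\max_j\tau_i(f_j)>0$. Then there is a positive word $f$ in $f_1,\dots,f_r$, using each letter at most
\[ C\sum_{i=1}^n\Bigl(1+\frac{\delta_i}{t_i}\Bigr) \]
times, such that $\tau_i(f)>t_i$ for all $i$. In particular, $f$ is hyperbolic on every $X_i$.
\end{introA}

No assumption is made on the other elements of $G$, on the type of the actions, or on properness. The word has a fixed shape with $24r$ syllables, and its exponents can be chosen at random without looking at the actions.

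The question of Fioravanti and Kerr asks more specifically for a word $g^ah^b$, which is also the shape used in each inductive step of~\cite{CU}. The answer is affirmative, under a weaker hypothesis than theirs, but this shape has an exponential cost.

\begin{introB}
There is an absolute constant $C$ with the following property. Suppose that $G$ acts on $\delta$--hyperbolic spaces $X_1,\dots,X_n$, and that $g,h\in G$ satisfy $\max\{\tau_i(g),\tau_i(h)\}\ge\eps>0$ for all $i$. Then $g^ah^b$ is hyperbolic on every $X_i$ for some
\[ 1\le a,b\le C\bigl(2^n+n\delta/\eps\bigr). \]
If the $X_i$ are real trees, one can take $1\le a,b\le 2^n$.
\end{introB}

We match both theorems with examples. The bound $2^n$ for trees cannot be lowered at all (Proposition~\ref{prop:trees}). For $n\ge2$ there are actions as in Theorem~\ref{th:two} for which no word in $g^{\pm1},h^{\pm1}$ of length at most $cn\delta/\eps$ is hyperbolic on every space, where $c>0$ is absolute (Theorem~\ref{th:lower}). Hence Theorem~\ref{th:two} is optimal up to the value of $C$, and so is Theorem~\ref{th:main} when $\delta_i=\delta\ge\eps=t_i$ for all $i$.

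\begin{remark}
For $\delta\ge\eps$, the total length of our word is $O(rn\delta/\eps)$. This is the correct order for each fixed $r\ge2$. It is the correct order in all the parameters for a random word chosen independently of the actions (Corollary~\ref{cor:random}). We do not know whether the factor $r$ is needed for a word tailored to the actions. For $r=n$ and $\delta=\eps$, our results place the least total length between constant multiples of $n$ and $n^2$. We also do not claim that Theorem~\ref{th:main} is optimal when $\delta$ is much smaller than $\eps$.
\end{remark}

As an application we bound the length of a simultaneously hyperbolic word in an arbitrary finite set $S$, independently of the size of $S$ (Theorem~\ref{th:sets}). For instance, if $S$ has no common fixed point in any of $n$ real trees, then a positive word in $S$ of length $O(n^2)$ is hyperbolic on all of them.

Section~\ref{sec:background} sets up the geometric estimates. In Section~\ref{sec:recipe} we exhibit a word that is hyperbolic with high probability in any single action, and in Section~\ref{sec:exponents} we describe the exponents for which $g^ah^b$ fails to be hyperbolic. The two main theorems are deduced in Section~\ref{sec:simultaneous}. The examples are in Section~\ref{sec:sharp} and the applications in Section~\ref{sec:application}.

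\section{Background on $\delta$--hyperbolic spaces}\label{sec:background}

The material here is standard in substance; see~\cite{BH}. We include proofs because all errors must be absolute multiples of $\delta$.

\subsection{Conventions}

The Gromov product is $\GP{x}{y}_w=\frac12(d(x,w)+d(y,w)-d(x,y))$.

\begin{definition}
A geodesic metric space $X$ is \emph{$\delta$--hyperbolic} if for all $x,y,z,w\in X$:
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta .
\end{equation}
\end{definition}

Using slim triangles instead changes $\delta$ by an absolute factor. The $0$--hyperbolic spaces are the real trees. Condition~\eqref{eq:four} is equivalent to the case $k=2$ of the following inequality, which then follows for all $k$ by bisection:
\begin{equation}\label{eq:chain}
\GP{x_0}{x_k}_w\ge\min_{1\le j\le k}\GP{x_{j-1}}{x_j}_w-\delta\lceil\log_2k\rceil .
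\end{equation}

Constants implied by $O(\cdot)$ are always absolute. We write $A\lesssim B$ for $A\le B+O(\delta)$, and $A\approx B$ for $\abs{A-B}=O(\delta)$. When $\delta=0$ these relations are exact.

\subsection{Coordinates}

An ordered pair $P=(P_-,P_+)$ of points of $X$ assigns to each $x\in X$ a \emph{position} and a \emph{height}:
\[ p(x)=\tfrac12\bigl(d(x,P_-)-d(x,P_+)\bigr),\qquad H(x)=\GP{P_-}{P_+}_x . \]
Both functions are $1$--Lipschitz. With $D=d(P_-,P_+)$ we have
\begin{equation}\label{eq:coord}
d(x,P_\pm)=H(x)\mp p(x)+D/2 .
\end{equation}
In a tree, $p(x)$ locates the projection of $x$ to $[P_-,P_+]$ and $H(x)$ is the distance to that segment.

\begin{lemma}\label{lem:distance}
For all $x,y\in X$,
\[ d(x,y)\lesssim H(x)+H(y)+\abs{p(x)-p(y)}. \]
If $\abs{p(x)-p(y)}>\delta$, then $\lesssim$ can be replaced by $\approx$.
\end{lemma}

\begin{proof}
By~\eqref{eq:coord}, the three sums in~\eqref{eq:four} for $x,y,P_-,P_+$ are $d(x,y)+D$ and $H(x)+H(y)\pm(p(x)-p(y))+D$. The two largest differ by at most $2\delta$.
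\end{proof}

\subsection{Isometries}

Translation length is invariant under conjugation and satisfies $\abs{j}\tau(g)=\tau(g^j)\le d(x,g^jx)$ for all $x$ and $j$.

\begin{lemma}\label{lem:displacement}
For every $g\in\Isom(X)$ and $M\ge1$ there is a $y\in X$ with
\[ d(y,g^jy)\le\abs{j}\tau(g)+5\delta\qquad\text{for }\abs{j}\le M. \]
If $g$ is hyperbolic, one point $y$ works for all $M$.
\end{lemma}

\begin{proof}
If $\delta=0$, take a fixed point or a point of the axis~\cite[1.3]{CM}. Assume $\delta>0$, fix $x\in X$ and set $D_k=d(x,g^kx)$ for $k\ge0$. Let $t=\tau(g)$ if $g$ is hyperbolic, and $t=\delta/(2M)$ otherwise.

The sequence $D_k-kt$ is bounded above. This is clear if $\tau(g)=0$. If $g$ is hyperbolic, the Morse lemma~\cite[III.H.1.7]{BH} gives a bound $B$ for all the products $\GP{g^{-k}x}{g^kx}_x$. Then $D_{2k}-2B\ge2(D_k-2B)$, and iterating gives $k\tau(g)\ge D_k-2B$.

Choose $k$ so that $D_k-kt$ is within $\delta/2$ of the supremum. For $j\ge0$ and $0\le i\le k+j$ we then have $D_i\le D_k+jt+\delta/2$. Let $y$ be the midpoint of a geodesic from $x$ to $g^kx$. By~\eqref{eq:four}, every $z\in X$ satisfies
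\[ d(z,y)\le\max\{d(z,x),d(z,g^kx)\}-D_k/2+2\delta . \]
Applying this inequality and then its translate by $g^j$, we get
\[ d(y,g^jy)\le\max\{D_j,D_{k+j},D_{\abs{k-j}}\}-D_k+4\delta\le jt+9\delta/2 .\qedhere \]
\end{proof}

\begin{lemma}\label{lem:adapted}
Suppose that $g$ is hyperbolic, $Z\subset X$ is finite and $M\ge1$. There is a pair $P$ such that for all $z\in Z$ and $\abs{a}\le M$:
\[ d(g^az,P_\pm)\approx d(z,P_\pm)\mp a\tau(g). \]
Consequently $p(g^az)\approx p(z)+a\tau(g)$ and $H(g^az)\approx H(z)$.
\end{lemma}

We call such a pair \emph{adapted} to $g$ on $Z$; the bound $M$ will be clear from the context.

\begin{proof}
Let $\tau=\tau(g)$, take $y$ from Lemma~\ref{lem:displacement} and set $y_j=g^jy$, so that $d(y_i,y_j)\approx\abs{i-j}\tau$. For $0\le k\le l$, the three sums in~\eqref{eq:four} for $z,y_0,y_k,y_l$ are, up to $O(\delta)$,
\[ d(z,y_0)+(l-k)\tau,\qquad d(z,y_k)+l\tau,\qquad d(z,y_l)+k\tau . \]
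Once $k$ is large the second sum exceeds the first by more than $2\delta$, so the second and third agree up to $O(\delta)$. Thus $d(g^az,y_N)=d(z,y_{N-a})\approx d(z,y_N)-a\tau$ for all large $N$. The same argument applies to $g^{-1}$. Take $P_\pm=y_{\pm N}$ with $N$ large.
\end{proof}

\section{A recipe for hyperbolic words}\label{sec:recipe}

Let $g$ be hyperbolic. A product $ug^a$ can fail to be hyperbolic for every $a$, as happens when $u$ reverses the axis of $g$. We avoid this by using a word in which every gap between consecutive powers of $g$ occurs an even number of times. That forces exponents to repeat, and the word must be chosen so that the repeated exponents cannot cancel identically.

Consider the sequence
\[ (\mu_1,\dots,\mu_{12})=(1,2,1,3,1,4,2,3,5,4,1,5). \]
Set $\lambda_{2k-1}=0$ and $\lambda_{2k}=\mu_k$, extend both sequences periodically, and define
\[ W(v_0,\dots,v_5)=v_{\lambda_{24}}\cdots v_{\lambda_2}v_{\lambda_1}. \]
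The next theorem plays the role that the Schwartz--Zippel lemma~\cite{Sc} plays for polynomials.

\begin{theorem}\label{th:recipe}
There is an absolute constant $C_0$ with the following property. Suppose that $X$ is $\delta$--hyperbolic, $g\in\Isom(X)$ is hyperbolic, and $\alpha_0,\dots,\alpha_5,\beta_0,\dots,\beta_5\in\Isom(X)$ are arbitrary. Choose $a_0,\dots,a_5$ independently and uniformly from $\{1,\dots,q\}$ and let
\[ w=W(\alpha_0g^{a_0}\beta_0,\dots,\alpha_5g^{a_5}\beta_5). \]
Then $\tau(w)\le\tau(g)$ with probability at most $C_0(1+\delta/\tau(g))/q$.
\end{theorem}

The proof uses two lemmas. The first contains everything we need to know about $W$.

\begin{lemma}\label{lem:word}
Let $\sigma\from\{0,\dots,5\}^2\to\{\pm1\}$ be any function. Define signs $\omega_t$, $t\in\ZZ$, by $\omega_1=1$ and $\omega_{t+1}=\sigma(\lambda_t,\lambda_{t+1})\omega_t$. Then $\omega_{t+24}=\omega_t$, and for every interval $I\subset\ZZ$ with $1\le\abs{I}\le24$ the linear form
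\[ L_I(a_0,\dots,a_5)=\sum_{t\in I}\omega_ta_{\lambda_t} \]
is nonzero.
\end{lemma}

\begin{proof}
Put $s_\mu=\sigma(0,\mu)\sigma(\mu,0)$ and $\xi_k=\omega_{2k-1}$. Then $\xi_{k+1}=s_{\mu_k}\xi_k$ and $\omega_{2k}=\sigma(0,\mu_k)\xi_k$. Each label occurs an even number of times in $\mu_1,\dots,\mu_{12}$, which gives the periodicity. For $\mu\ne0$, the coefficient of $a_\mu$ in $L_I$ is, up to sign, the sum of the $\xi_k$ with $2k\in I$ and $\mu_k=\mu$.

If $I$ has no even element, then $L_I=\pm a_0$.

Next suppose that $I$ has between $1$ and $11$ even elements. For $k=0,\dots,11$, the labels occurring an odd number of times in $\mu_1,\dots,\mu_k$ form the sets
\[ \emptyset,\ 1,\ 12,\ 2,\ 23,\ 123,\ 1234,\ 134,\ 14,\ 145,\ 15,\ 5, \]
written without braces or commas. These are distinct. Hence some nonzero label occurs an odd number of times in $I$, and its coefficient is odd.

Finally suppose that $I$ has $12$ even elements and that the coefficients of $a_2,a_3,a_4,a_5$ vanish. Then $\xi_7=-\xi_2$, $\xi_8=-\xi_4$, $\xi_{10}=-\xi_6$ and $\xi_{12}=-\xi_9$. These equations say that
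\[ s_2s_3s_4=s_1s_2s_3s_4=s_2s_3s_4s_5=s_1s_4s_5=-1 . \]
It follows that $s_1=s_5=1$, $s_4=-1$ and $s_2s_3=1$. Therefore $\xi_5=s_2s_3\xi_1=\xi_1$ and $\xi_{11}=s_1s_5\xi_{13}=\xi_1$. The coefficient of $a_1$ is $\pm(\xi_1+\xi_3+\xi_5+\xi_{11})$, which is not zero.
\end{proof}

The second lemma describes how an arbitrary isometry changes coordinates. It acts on positions as an isometry of the line and preserves height, or else the higher of $x$ and $ux$ has one of boundedly many positions.

\begin{lemma}\label{lem:step}
Fix a pair $P$ and $u\in\Isom(X)$. There are a sign $\sigma$, a number $c$ and a nonempty set $\Sigma\subset\RR$ with at most $10$ elements such that, writing $\Delta(x)=\dist(p(x),\Sigma)$, every $x\in X$ satisfies one of the following:
\begin{itemize}
\item[(R)] $p(ux)\approx c+\sigma p(x)$ and $H(ux)\approx H(x)$;
\item[(U)] $\Delta(ux)\approx0$ and $H(ux)-H(x)\gtrsim\Delta(x)$;
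\item[(D)] $\Delta(x)\approx0$ and $H(x)-H(ux)\gtrsim\Delta(ux)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y_\pm=u^{-1}P_\pm$ and $s_\pm=p(Y_\pm)$. Let $J$ be the closed interval with endpoints $s_-$ and $s_+$, and let $\pi\from\RR\to J$ be the nearest point map. Set $\sigma=1$ if $s_-\le s_+$ and $\sigma=-1$ otherwise, and put
\begin{align*}
c&=\tfrac12\bigl(H(Y_-)-H(Y_+)-\sigma(s_-+s_+)\bigr),\\
\kappa&=\tfrac12\bigl(H(Y_-)+H(Y_+)+\abs{s_+-s_-}-D\bigr).
\end{align*}
As $d(Y_-,Y_+)=D$, Lemma~\ref{lem:distance} gives $\kappa\gtrsim0$, and $\kappa\approx0$ if $\abs{s_+-s_-}>\delta$.

Suppose that $p(x)$ is farther than $\delta$ from both $s_-$ and $s_+$. By Lemma~\ref{lem:distance},
\[ d(ux,P_\pm)=d(x,Y_\pm)\approx H(x)+H(Y_\pm)+\abs{p(x)-s_\pm}. \]
Taking the difference and the sum of these two relations, we find
\[ p(ux)\approx c+\sigma\pi(p(x)),\qquad H(ux)\approx H(x)+\kappa+\dist(p(x),J). \]
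If moreover $p(x)\in J$, then $\abs{s_+-s_-}>2\delta$ and so (R) holds. Thus every $x\in X$ falls into one of three cases:
\begin{itemize}
\item[(i)] $p(x)\approx s_-$ or $p(x)\approx s_+$;
\item[(ii)] (R) holds;
\item[(iii)] for some $s\in\{s_-,s_+\}$ we have $p(ux)\approx c+\sigma s$ and $H(ux)-H(x)\gtrsim\abs{p(x)-s}$.
\end{itemize}
Let $s'_\pm,\sigma',c'$ be the corresponding data for $u^{-1}$, and set
\[ \Sigma=\{s_\pm,\ c+\sigma s_\pm,\ s'_\pm,\ c'+\sigma's'_\pm,\ \sigma'(s_\pm-c')\}. \]
Case (iii) gives (U).

In case (i) we have $\Delta(x)\approx0$, and we apply the same trichotomy to $u^{-1}$ and the point $ux$. Its third case gives (D). Its first case gives $p(ux)\approx s'_\pm$ and its second gives $p(ux)\approx\sigma'(s_\pm-c')$, for some choice of sign. In both of these $\Delta(ux)\approx0$ as well, so (U) or (D) holds according to the sign of $H(ux)-H(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:recipe}]
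Write $\tau=\tau(g)$. After replacing $\delta$ by $\delta+\tau$ we may assume that $\tau\le\delta$. Call $a=(a_0,\dots,a_5)$ \emph{bad} if $\tau(w)\le\tau$.

With $e_t=a_{\lambda_t}$ and $u_t=\beta_{\lambda_{t+1}}\alpha_{\lambda_t}$, the element $w$ is conjugate to $u_{24}g^{e_{24}}\cdots u_1g^{e_1}$. For each bad $a$, Lemma~\ref{lem:displacement} provides a point $z_1$ that this product moves by at most $6\delta$. Define
\[ x_t=g^{e_t}z_t,\qquad z_{t+1}=u_tx_t\qquad(1\le t\le24). \]
Choose one pair $P$ adapted to $g$ on the finite set of all points $z_t$ arising from all bad $a$. Then
\begin{equation}\label{eq:power}
p(x_t)\approx p(z_t)+e_t\tau,\qquad H(x_t)\approx H(z_t).
\end{equation}
Let $\sigma_t,c_t,\Sigma_t$ be given by Lemma~\ref{lem:step} for $u_t$. These do not depend on $a$, and $\sigma_t$ depends only on $(\lambda_t,\lambda_{t+1})$. Let $\omega_t$ and $L_I$ be the resulting signs and forms from Lemma~\ref{lem:word}.

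Now fix a bad $a$. Assign to each step $x_t\mapsto z_{t+1}$ one of the types (R), (U), (D) that it satisfies. Since $d(z_{25},z_1)\le6\delta$, we may replace $z_{25}$ by $z_1$ in all estimates and read indices modulo $24$. A step of type (R) satisfies
\[ \omega_{t+1}p(z_{t+1})\approx\omega_tp(x_t)+\omega_{t+1}c_t . \]
Hence, if $k\le l\le k+23$ and the steps $k,\dots,l-1$ have type (R), then by~\eqref{eq:power}
\begin{equation}\label{eq:run}
\tau L_{[k,l]}(a)\approx\omega_lp(x_l)-\omega_kp(z_k)-\sum_{t=k}^{l-1}\omega_{t+1}c_t .
\end{equation}
If all $24$ steps have type (R), then going once around and using $\omega_{25}=\omega_1$ gives
\begin{equation}\label{eq:loop}
\tau L_{[1,24]}(a)\approx-\sum_{t=1}^{24}\omega_{t+1}c_t .
\end{equation}

\medskip\noindent{\bf Claim:} {\it If some step is not of type \textup{(R)}, then there are $k,l$ as in~\eqref{eq:run} such that $p(z_k)$ is within $O(\delta)$ of $\Sigma_{k-1}$ and $p(x_l)$ is within $O(\delta)$ of $\Sigma_l$.}

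\medskip
We take $k-1$ and $l$ to be consecutive among the steps not of type (R); they may coincide modulo $24$. If both (U) and (D) occur, we can arrange that step $k-1$ has type (U) and step $l$ has type (D), and the claim follows.

Suppose that (D) does not occur. The $24$ numbers $H(z_{t+1})-H(x_t)$ are all $\gtrsim0$, and their sum is $\approx0$ by~\eqref{eq:power}. So each of them is $\approx0$. At every step of type (U), both $p(x_t)$ and $p(z_{t+1})$ are therefore within $O(\delta)$ of $\Sigma_t$, and any choice of consecutive steps works. The case where (U) does not occur is symmetric. This proves the claim.

\medskip
By~\eqref{eq:run}, \eqref{eq:loop} and the claim, every bad $a$ satisfies a relation $\tau L_I(a)\approx\gamma$ from a list of at most $24^2\cdot10^2+1$ relations, and this list does not depend on $a$. Each $L_I$ has a nonzero integer coefficient by Lemma~\ref{lem:word}. Once the other five variables are fixed, the relation allows at most $1+O(\delta/\tau)$ values for the corresponding variable. The theorem follows.
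\end{proof}

\section{Finding exponents}\label{sec:exponents}

We turn to products $g^ah^b$. There are two regimes, according to whether the translation lengths of $g$ and $h$ are comparable. The first proposition is a coarse version of a familiar fact about trees, where $\ell$ is the length along which the axes overlap with opposite orientations; compare~\cite[Section~1]{CM} and~\cite[Section~2]{FK}.

\begin{proposition}\label{prop:comparable}
Suppose that $g,h\in\Isom(X)$ are hyperbolic and $M\ge1$. There is an $\ell\ge0$ such that, whenever $1\le a,b\le M$ and $g^ah^b$ is not hyperbolic,
\[ a\tau(g)\approx\ell\qquad\text{or}\qquad b\tau(h)\approx\min\{a\tau(g),\ell\}. \]
\end{proposition}

\begin{proof}
For each such $(a,b)$, use Lemma~\ref{lem:displacement} to choose $z$ with $d(g^ah^bz,z)\le5\delta$, and put $z'=h^bz$. Choose pairs $P$ and $Q$ adapted to $g$ and $h$ respectively on the set of all these points. Define $\ell=\max\{\ell_0,0\}$, where
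\[ 2\ell_0=d(P_+,Q_+)+d(P_-,Q_-)-d(P_+,Q_-)-d(P_-,Q_+). \]

Fix $(a,b)$ and write $A=a\tau(g)$ and $B=b\tau(h)$. We have
\[ d(z,P_\pm)\approx d(z',P_\pm)\mp A,\qquad d(z',Q_\pm)\approx d(z,Q_\pm)\mp B . \]
So in the coordinates defined by the pair $(z',z)$, we have $p(P_\pm)\approx\pm A/2$ and $p(Q_\pm)\approx\mp B/2$.

If $A+B$ is at most a suitable multiple of $\delta$, the second alternative holds trivially. Otherwise apply Lemma~\ref{lem:distance} to the four distances in $2\ell_0$. The heights cancel, leaving
\[ \ell_0\gtrsim\tfrac12\bigl(A+B-\abs{A-B}\bigr)=\min\{A,B\}, \]
and $\gtrsim$ can be replaced by $\approx$ unless $A\approx B$. The same is then true of $\ell$.

If $A\approx B$, then $\ell\gtrsim A$ and so $B\approx\min\{A,\ell\}$. If not, then $\ell\approx\min\{A,B\}$. This gives the first alternative when $A\le B$ and the second when $B<A$.
\end{proof}

When $g$ dominates, the obstruction is arithmetic. In the next statement $h$ may be elliptic, parabolic or hyperbolic.

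\begin{proposition}\label{prop:coset}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that $g,h\in\Isom(X)$ and that the integers $1\le a_0\le M$ satisfy
\begin{equation}\label{eq:dominates}
a_0\tau(g)>C_1\bigl(M\tau(h)+\delta\log_2(2M)\bigr).
\end{equation}
Let $\calB$ be the set of $b\in[1,M]$ such that $g^ah^b$ is not hyperbolic for some $a\in[a_0,M]$. Then $\calB$ lies in a residue class that does not contain $0$.
\end{proposition}

\begin{proof}
This is clear if $\calB$ has at most one element, so assume it has more. Put $R=M\tau(h)+\delta$. By Lemma~\ref{lem:displacement} there is a $y$ with $d(y,h^jy)=O(R)$ for $\abs{j}\le2M$. For such $j$, applying $h^j$ changes distances to $y$ and Gromov products based at $y$ by $O(R)$.

For each $(a,b)$ as in the statement, choose $z$ with $d(g^ah^bz,z)\le5\delta$ and put $z'=h^bz$. Choose $P$ adapted to $g$ on the set of all these points, and set $T=H(y)+a_0\tau(g)/2$.

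\medskip\noindent{\bf Claim:} {\it Every $b\in\calB$ satisfies $\GP{h^bP_+}{P_-}_y\ge T-O(R)$.}

\medskip
Take $a,z,z'$ for this $b$. Write $A=a\tau(g)$, $s=p(z)-p(y)$ and $s'=p(z')-p(y)$. Then
\[ s-s'\approx A,\qquad H(z)\approx H(z'),\qquad d(y,z)=d(y,z')+O(R). \]
Since $A>C_1R$ with $C_1$ large, the larger of $\abs{s},\abs{s'}$ exceeds $\delta$. Apply Lemma~\ref{lem:distance} to $d(y,z)$ and $d(y,z')$, using the two-sided estimate for the larger and the upper bound for the smaller. It shows that $\abs{s}=\abs{s'}+O(R)$. Hence $s$ and $s'$ have opposite signs, and
\[ s=A/2+O(R),\qquad s'=-A/2+O(R). \]
Now both $\abs{s}$ and $\abs{s'}$ exceed $\delta$, so Lemma~\ref{lem:distance} and~\eqref{eq:coord} give
\[ \GP{z}{P_+}_y\approx H(y)+s,\qquad\GP{z'}{P_-}_y\approx H(y)-s' . \]
Translating the first product by $h^b$, we see that $\GP{z'}{h^bP_+}_y$ and $\GP{z'}{P_-}_y$ are both at least $T-O(R)$. The claim follows from~\eqref{eq:chain}.

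\medskip
By the claim, $\GP{h^bP_+}{h^{b'}P_+}_y\ge T-O(R)$ for all $b,b'\in\calB$. Translating by $h^{j-b}$ gives
\begin{equation}\label{eq:link}
\GP{h^jP_+}{h^{j+e}P_+}_y\ge T-O(R)\qquad\text{for }e\in\calB-\calB,\ -M\le j\le2M .
\end{equation}
Fix $b_0\in\calB$, and let $m\ZZ$ be the subgroup generated by $\calB-\calB$. Then $\calB\subseteq b_0+m\ZZ$, and we must show that $b_0\notin m\ZZ$.

Suppose otherwise, and write $b_0$ as a sum of elements of $\calB-\calB$. Starting from $0$, add a positive summand whenever the partial sum is below $b_0$ and a negative one whenever it is above, stopping on reaching $b_0$. The partial sums stay in $[b_0-M,b_0+M]$. After deleting loops we obtain $0=j_0,\dots,j_k=b_0$ in $[-M,2M]$, with $k\le2M$ and consecutive differences in $\calB-\calB$.

Apply~\eqref{eq:chain} to the points $h^{j_0}P_+,\dots,h^{j_k}P_+,P_-$. By~\eqref{eq:link} and the claim,
\[ H(y)=\GP{P_+}{P_-}_y\ge H(y)+a_0\tau(g)/2-O(R)-\delta\lceil\log_2(2M+1)\rceil . \]
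This contradicts~\eqref{eq:dominates} when $C_1$ is large.
\end{proof}

To avoid several residue classes at once we use a theorem of Crittenden and Vanden Eynden~\cite{CVE}. We recall a known short proof; see~\cite{BBMST}.

\begin{lemma}\label{lem:cover}
Given $k$ residue classes, none containing $0$, any $2^k$ consecutive integers include one that lies in none of the classes.
\end{lemma}

\begin{proof}
If the classes are $b_j+m_j\ZZ$, their union is the zero set in $\ZZ$ of
\[ \Psi(x)=\prod_{j=1}^k\bigl(1-e^{2\pi i(x-b_j)/m_j}\bigr). \]
This is a linear combination of at most $2^k$ distinct functions $x\mapsto\zeta^x$ with $\zeta\ne0$, and $\Psi(0)\ne0$. By the Vandermonde determinant, $\Psi$ cannot vanish at $2^k$ consecutive integers.
\end{proof}

\section{Simultaneously producing short hyperbolic words}\label{sec:simultaneous}

The estimate of Section~\ref{sec:recipe} holds in every action for the same random word, so the actions can be treated together by a union bound.

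\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Suppose that $f_1,\dots,f_r\in G$, and that for $i=1,\dots,n$ the group $G$ acts on a $\delta_i$--hyperbolic space $X_i$ with $t_i=\max_j\tau_i(f_j)>0$. Then there is a positive word $f$ in $f_1,\dots,f_r$, using each letter at most
\[ C\sum_{i=1}^n\Bigl(1+\frac{\delta_i}{t_i}\Bigr) \]
times, such that $\tau_i(f)>t_i$ for all $i$. In particular, $f$ is hyperbolic on every $X_i$.
\end{theorem}

\begin{proof}
Choose $6r$ exponents $a_{\lambda,j}$ independently and uniformly from $\{1,\dots,q\}$, and let
\begin{equation}\label{eq:random}
f=W(v_0,\dots,v_5),\qquad\text{where }v_\lambda=f_1^{a_{\lambda,1}}\cdots f_r^{a_{\lambda,r}} .
\end{equation}
Each letter occurs at most $24q$ times in $f$.

Fix $i$, and choose $j$ with $\tau_i(f_j)=t_i$. Condition on all the exponents other than $a_{0,j},\dots,a_{5,j}$. Then $\rho_i(f)$ has the form considered in Theorem~\ref{th:recipe}, with $g=\rho_i(f_j)$. So $\tau_i(f)\le t_i$ with probability at most $C_0(1+\delta_i/t_i)/q$. If $q$ is the least integer greater than $C_0\sum_i(1+\delta_i/t_i)$, these probabilities sum to less than $1$.
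\end{proof}

\begin{theorem}\label{th:two}
There is an absolute constant $C$ with the following property. Suppose that $G$ acts on $\delta$--hyperbolic spaces $X_1,\dots,X_n$, and that $g,h\in G$ satisfy $\max\{\tau_i(g),\tau_i(h)\}\ge\eps>0$ for all $i$. Then $g^ah^b$ is hyperbolic on every $X_i$ for some
\[ 1\le a,b\le C\bigl(2^n+n\delta/\eps\bigr). \]
If the $X_i$ are real trees, one can take $1\le a,b\le2^n$.
\end{theorem}

\begin{proof}
We begin with trees, so $\delta=0$. Let $M=2^n$. Divide the indices into the set $I_g$ where $\tau_i(h)=0$, the set $I_h$ where $\tau_i(g)=0$, and the remaining set $I_0$. Call their sizes $n_g$, $n_h$ and $n_0$.

For $i\in I_g$, Proposition~\ref{prop:coset} applies with $a_0=1$ and gives a residue class for $b$ to avoid. By Lemma~\ref{lem:cover}, at least $2^{n-n_g}>n_0$ values of $b\in[1,M]$ avoid all these classes. As $g^ah^b$ is conjugate to $h^bg^a$, there are likewise more than $n_0$ values of $a\in[1,M]$ that avoid the classes coming from $I_h$. By Proposition~\ref{prop:comparable}, each $i\in I_0$ excludes at most one value of $a$, and then, once $a$ is chosen, at most one value of $b$. So a suitable pair remains.

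Now consider the general case, and write $\theta=\delta/\eps$. We may assume that $\theta\le2^n$. Indeed, if $\theta>2^n$, apply that case to $g^N$ and $h^N$ with $N=\lceil\theta/2^n\rceil$. The resulting exponents for $g$ and $h$ are at most $NC(2^n+n\theta/N)\le3Cn\theta$.

Let $M=2\lceil K(2^n+n\theta)\rceil$, where $K$ is a large absolute constant. Then $\log_2(2M)\le\log_2(8K)+2n$, so for $K$ large,
\begin{equation}\label{eq:Mlarge}
M\eps/4>C_1\delta\log_2(2M).
\end{equation}
This time let $I_g$ be the set where $\tau_i(h)\le\tau_i(g)/(4C_1)$, let $I_h$ be the set where $\tau_i(g)\le\tau_i(h)/(4C_1)$, and let $I_0$ be the rest. We keep the notation $n_g,n_h,n_0$ and look for $a,b\in(M/2,M]$.

For $i\in I_g$ we have $\tau_i(g)\ge\eps$, so~\eqref{eq:Mlarge} implies~\eqref{eq:dominates} with $a_0=M/2$. Again we get $n_g$ residue classes for $b$ to avoid. The interval $(M/2,M]$ contains at least $2^{-n_g}M/4$ disjoint blocks of $2^{n_g}$ consecutive integers. Using Lemma~\ref{lem:cover}, select one integer from each block that avoids all the classes.

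An interval of length $O(\theta)$ contains at most $2+O(\theta)2^{-n_g}$ selected integers. Since $n_02^{n_g}\le2^n$, any $n_0$ such intervals contain at most
\[ 2^{-n_g}\bigl(2^{n+1}+O(n\theta)\bigr)<2^{-n_g}M/4 \]
of them, provided $K$ is large. So $n_0$ such intervals cannot cover the selected values of $b$. In the same way we select values of $a$ avoiding the classes from $I_h$, and these cannot be covered by $n_0$ such intervals either.

For $i\in I_0$, both $\tau_i(g)$ and $\tau_i(h)$ are at least $\eps/(4C_1)$. The first alternative in Proposition~\ref{prop:comparable} therefore confines $a$ to an interval of length $O(\theta)$. Choose a selected $a$ outside these $n_0$ intervals. For this $a$, the second alternative confines $b$ to an interval of length $O(\theta)$. Choose a selected $b$ outside these $n_0$ intervals. Then $g^ah^b$ is hyperbolic on every $X_i$.
\end{proof}

\section{Showing that the bounds are sharp}\label{sec:sharp}

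In this section $F$ is the free group on $g$ and $h$.

\begin{proposition}\label{prop:trees}
There are actions of $F$ on simplicial trees $T_1,\dots,T_n$, with $g$ hyperbolic and $h$ elliptic on each, such that whenever $a\in\ZZ$ and $1\le b<2^n$, the element $g^ah^b$ is elliptic on some $T_i$.
\end{proposition}

\begin{proof}
Let $T_i$ be the Bass--Serre tree of $\langle x\mid x^{2^i}\rangle*\langle s\mid s^2\rangle$, and put $t=x^{2^{i-1}}$. Let $h$ act as $x$ and $g$ as $st$. Given $b$, choose $i\le n$ so that $b$ is an odd multiple of $2^{i-1}$. Then $g^ah^b$ acts on $T_i$ as $(st)^at$. This element has order two, so it fixes a point.
\end{proof}

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. For all $n\ge2$ and $\delta,\eps>0$, there are actions of $F$ on $\delta$--hyperbolic spaces $X_1,\dots,X_n$ with $\max\{\tau_i(g),\tau_i(h)\}\ge\eps$, such that no element of word length at most $cn\delta/\eps$ is hyperbolic on every $X_i$.
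\end{theorem}

The actions come from quasimorphisms. The \emph{defect} of $\varphi\from F\to\RR$ is $\sup\abs{\varphi(xy)-\varphi(x)-\varphi(y)}$. A \emph{homogeneous quasimorphism} is a function of finite defect with $\varphi(x^k)=k\varphi(x)$ for all $k\in\ZZ$. Such a function is invariant under conjugation. The following is a uniform version of a known construction; see~\cite[Lemma~4.15]{ABO}.

\begin{lemma}\label{lem:quasiline}
There is an absolute constant $\delta_0>0$ such that every homogeneous quasimorphism $\varphi$ on $F$ of defect at most $1$ gives an action on a $\delta_0$--hyperbolic space with $\abs{\varphi(x)}/2\le\tau(x)\le\abs{\varphi(x)}$ for all $x\in F$.
\end{lemma}

\begin{proof}
On $F\times\RR$ define $\Phi(x,t)=\varphi(x)+t$, and let $S=\{\gamma:\abs{\Phi(\gamma)}\le1\}$. Every $\gamma=(x,t)$ equals $(x,-\varphi(x))\cdot(1,\Phi(\gamma))$. So $S$ generates, and
\[ \abs{\Phi(\gamma)}/2\le\abs{\gamma}_S\le\abs{\Phi(\gamma)}+2, \]
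where the first inequality comes from the bound on the defect. Thus $\Phi$ is a quasi-isometry from the Cayley graph to $\RR$ with absolute constants, and the Cayley graph is $\delta_0$--hyperbolic~\cite[III.H.1.9]{BH}. Applying the inequalities to powers of $(x,0)$ gives the bounds on $\tau(x)$.
\end{proof}

We also use the counting quasimorphisms of Brooks~\cite{Br}. Let $\kappa$ be a real function on the reduced words of length $k$, with $\kappa(\gamma^{-1})=-\kappa(\gamma)$. To a reduced word assign the sum of $\kappa$ over its subwords of length $k$. This function has defect at most $3(k-1)\max\abs{\kappa}$, because in a tripod all terms cancel except those from subwords that cross the center. Its homogenization $\psi_\kappa$ therefore has defect $O((k-1)\max\abs{\kappa})$. For a cyclically reduced word $x$, the value $\psi_\kappa(x)$ is the sum of $\kappa$ over the $\abs{x}$ subwords of length $k$ of $xxx\cdots$ that start in the first copy of $x$.

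\begin{proof}[Proof of Theorem~\ref{th:lower}]
Given $\eta>0$, we construct $n$ homogeneous quasimorphisms $\varphi$ of defect at most an absolute constant $E$, with $\max\{\abs{\varphi(g)},\abs{\varphi(h)}\}=\eta$, whose zero sets cover the ball of radius $n/(20\eta)$. This suffices: take $\eta=2\delta_0E\eps/\delta$, apply Lemma~\ref{lem:quasiline} to each $\varphi/E$, and scale the metrics by $\delta/\delta_0$.

Zero sets are closed under conjugation and powers. So we only need to cover the cyclically reduced words $x$ that are not proper powers.

\medskip\noindent{\it Short words.} Let $k=\lceil1/\eta\rceil$. The homomorphism with $g\mapsto0$ and $h\mapsto\eta$ vanishes on powers of $g$. Let $\kappa(g^{\pm k})=\pm\eta$, with $\kappa=0$ on the other words of length $k$. Then $\psi_\kappa$ has defect $O(1)$, takes the values $\eta$ and $0$ on $g$ and $h$, and vanishes on every cyclically reduced word of length at most $k$ that is not a power of $g$. These two quasimorphisms cover the ball of radius $k$.

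\medskip\noindent{\it Longer words.} Let $\lambda\in\{2k,4k,8k,\dots\}$. We cover the words $x$ with $\lambda/2<\abs{x}\le\lambda$. Consider the homomorphisms $\varphi$ for which $(\varphi(g),\varphi(h))$ is $(\eta,j/\lambda)$ or $(j/\lambda,\eta)$, with $j\in\ZZ$ and $\abs{j}\le\eta\lambda$. There are at most $5\eta\lambda$ of them, as $\eta\lambda\ge2$.

One of them has $\abs{\varphi(x)}\le1$. To see this, let $a,b$ be the exponent sums of $g,h$ in $x$. By symmetry assume that $\abs{a}\le\abs{b}$; we may also assume $b\ne0$. Obtain $j$ by rounding $-\eta\lambda a/b$ towards zero. Then $\abs{\eta a+bj/\lambda}\le\abs{b}/\lambda\le1$.

We now perturb each $\varphi$ so that these small values become zero. Let $\gamma$ be a reduced word of length $2\lambda$, let $m$ be its least period, and let $y$ be its prefix of length $m$. Put
\[ \kappa(\gamma)=\begin{cases}-\varphi(y)/m&\text{if }\lambda/2<m\le\lambda\text{ and }\abs{\varphi(y)}\le1,\\0&\text{otherwise.}\end{cases} \]
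The corresponding prefix of $\gamma^{-1}$ is a cyclic permutation of $y^{-1}$, so $\kappa(\gamma^{-1})=-\kappa(\gamma)$. As $\abs{\kappa}\le2/\lambda$, the defect of $\psi_\kappa$ is $O(1)$. Also $\psi_\kappa(g)=\psi_\kappa(h)=0$.

Suppose that $\lambda/2<\abs{x}\le\lambda$ and $\abs{\varphi(x)}\le1$. By the theorem of Fine and Wilf~\cite{FW}, a word of length at least $m+m'$ with periods $m$ and $m'$ has period $\gcd(m,m')$. Since $x$ is not a proper power, every subword of $xxx\cdots$ of length $2\lambda$ has least period $\abs{x}$. Hence $\psi_\kappa(x)=-\varphi(x)$. The quasimorphisms $\varphi+\psi_\kappa$ therefore cover all the words in question.

\medskip\noindent{\it Counting.} For $\Lambda\in\{k,2k,4k,\dots\}$ we have covered the ball of radius $\Lambda$ using at most $2+10\eta(\Lambda-k)$ quasimorphisms. Take the largest $\Lambda$ for which this number is at most $n$. Then $2+10\eta(2\Lambda-k)>n$, and since $\eta k\ge1$ this gives $\Lambda>n/(20\eta)$. Repeat one of the quasimorphisms if necessary to obtain exactly $n$.
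\end{proof}

Trees are $\delta$--hyperbolic for every $\delta$ and can be rescaled. So Proposition~\ref{prop:trees} and Theorem~\ref{th:lower} together show that the best bound in Theorem~\ref{th:two} has order $2^n+n\delta/\eps$. (For $n=1$, use the function $\psi_\kappa$ from the step on short words, which vanishes on $g^ah^b$ for $1\le a<k$ and $b\ge1$.) The examples of Proposition~\ref{prop:trees} also satisfy the hypothesis of~\cite[Question~A.3]{FK}, that each of $\tau_i(g),\tau_i(h)$ is $0$ or at least $\eps$. Those of Theorem~\ref{th:lower} need not.

For $\delta\ge\eps$ and a suitable $q$, the random word~\eqref{eq:random} has length $O(rn\delta/\eps)$ and satisfies the hypothesis of the next corollary. Thus no random word does better by more than a constant factor.

\begin{corollary}\label{cor:random}
Let $r,n\ge2$, and consider a random word of length at most $L$ in the free group of rank $r$. Suppose that in every action on a $\delta$--hyperbolic space where some generator has translation length at least $\eps$, the word is hyperbolic with probability greater than $1-1/(2n)$. Then $L\ge crn\delta/(4\eps)$.
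\end{corollary}

\begin{proof}
Some two generators together occur at most $2L/r$ times on average. With probability at least $1/2$, the image of the word under the retraction onto these two generators has length at most $4L/r$. If $4L/r\le cn\delta/\eps$, compose the retraction with the $n$ actions of Theorem~\ref{th:lower}. In one of them the word fails to be hyperbolic with probability at least $1/(2n)$, a contradiction.
\end{proof}

\section{Applications to generating sets and to $\Out(F_N)$}\label{sec:application}

The elements of a generating set need not be hyperbolic in any of the actions. For a finite set $S\subset\Isom(X)$, the appropriate replacement for translation length is the \emph{asymptotic joint displacement}
\[ \ell(S)=\lim_{m\to\infty}\frac1m\max_{s\in S^m}d(x,sx). \]
It satisfies $\ell(S^m)=m\ell(S)$, and it is positive if some positive word in $S$ is hyperbolic. We use the following consequence of the work of Breuillard and Fujiwara.

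\begin{theorem}[{\cite[Lemma~1.1 and Theorem~1.4]{BrF}}]\label{th:BF}
There is an absolute constant $K\ge1$ such that, for every finite set $S$ of isometries of a $\delta$--hyperbolic space, some $s\in S\cup S^2$ has $\tau(s)\ge\ell(S)-K\delta$.
\end{theorem}

\begin{theorem}\label{th:sets}
Suppose that $G$ acts on $\delta$--hyperbolic spaces $X_1,\dots,X_n$, and that $S\subset G$ is a finite set with $\ell(\rho_i(S))\ge\eps>0$ for all $i$. Then some positive word in $S$ of length $O(n^2(1+\delta/\eps))$ is hyperbolic on every $X_i$.
\end{theorem}

\begin{proof}
Let $m=1+\lfloor2K\delta/\eps\rfloor$. Theorem~\ref{th:BF} applied to $\rho_i(S^m)$ gives $f_i\in S^m\cup S^{2m}$ with $\tau_i(f_i)\ge m\eps-K\delta>\delta$. By Theorem~\ref{th:main}, a positive word of length $O(n^2)$ in $f_1,\dots,f_n$ is hyperbolic on every $X_i$.
\end{proof}

On a real tree, Serre's lemma says that if a finite set $S$ has no common fixed point, then $S\cup S^2$ contains a hyperbolic element. So in that setting Theorem~\ref{th:sets} gives the bound $O(n^2)$ stated in the introduction.

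Theorem~\ref{th:main} gives a bound independent of the elements whenever positive translation lengths are bounded away from zero. Here is an instance close to the application in~\cite[Section~6]{CU}. Let $B$ be a free group of finite rank at least $2$, and let $\calA\ne\{[B]\}$ be a free factor system of $B$. Handel and Mosher prove that the free splitting complex of $B$ relative to $\calA$ is hyperbolic~\cite{HM1}. They also prove that an element of $\Out(B;\calA)$ is hyperbolic on it exactly when the element has a filling attracting lamination relative to $\calA$, and that the translation lengths of such elements have a positive lower bound depending only on $(B,\calA)$~\cite{HM3}.

\begin{corollary}
For each $N$ there is a constant $L(N)$ with the following property. For $i=1,\dots,n$, let $\rho_i\from G\to\Out(B_i;\calA_i)$ be a homomorphism, where $(B_i,\calA_i)$ is as above and $B_i$ has rank at most $N$. Suppose that for each $i$, one of $\rho_i(f_1),\dots,\rho_i(f_r)$ has a filling attracting lamination. Then there is a positive word $f$ in $f_1,\dots,f_r$, using each letter at most $L(N)n$ times, such that every $\rho_i(f)$ has a filling attracting lamination.
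\end{corollary}

\begin{proof}
Up to isomorphism there are finitely many pairs $(B,\calA)$ of rank at most $N$. So the ratios $\delta_i/t_i$ in Theorem~\ref{th:main} are bounded in terms of $N$.
\end{proof}

\end{document}
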